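\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{A classification of the APN functions from\\ Carlet's bivariate construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlet's construction gives APN functions $(xy,g(x,y))$ over $\F_{2^{2m}}$. It has produced the families of Carlet, Zhou--Pott and Taniguchi, and with them the best known lower bound on the number of APN functions. We determine what else it can produce in low degree. Let $g$ be a sum of Frobenius twists of biprojective polynomials with one exponent $2^k+1$, with $\deg g\le 2^{m/2-1}$. We prove that $(xy,g)$ is APN exactly when it is equivalent to a member of one of five explicit families: the three known ones, and two that occur only for $k=1$. We also prove that exponents cannot be mixed. The same list is complete for all quadratic $g$ with $\deg g\le 2^{(m-2)/8}$ whose leading part does not vanish on a line.
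\end{abstract}

\section{Introduction}

A function $F$ on $\F_{2^n}$ is almost perfect nonlinear (APN) if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\ne0$. Such functions are optimal against differential cryptanalysis, and they also give optimal codes and dimensional dual hyperovals. Few infinite families are known. A basic question is whether the known methods are exhausted.

For $n=2m$, Carlet \cite{Car} proposed to consider functions $(xy,g(x,y))$ on $\F_{2^m}^2$, and found a first family. Zhou and Pott \cite{ZP} and Taniguchi \cite{Tan} found two more. Kaspers and Zhou \cite{KZ} showed that Taniguchi's family contains at least $\frac{\varphi(m)}2\lceil\frac{2^m+1}{3m}\rceil$ inequivalent functions. The method led to the biprojective families of G\"olo\u{g}lu \cite{Gol} and of G\"olo\u{g}lu and K\"olsch \cite{GK}, and to the two families of Calderini, Li and Villa \cite{CLV}; see also \cite{Kol,LZLQ,HIK}.

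Much less is known about completeness. G\"olo\u{g}lu \cite{Gol2} classified the $(q,q)$-biprojective APN functions. Bartoli, Calderini, Marino and Pavese \cite{BCMP} proved non-existence results for one shape of $g$ proposed in \cite{CBC}. In these works the number of coefficients is bounded.

In this work we classify the APN functions $(xy,g)$ when $g$ has arbitrarily many terms, subject to a degree bound that is exponential in $m$. Theorem \ref{th:main} treats a single exponent $2^k+1$, the setting of \cite{Car,ZP,Tan}. For $k\ge2$ the three known families are the only solutions. For $k=1$ there are exactly two more, G1 and G2, which we have not found in the literature. The second is
$$(xy,\;x^{48}+x^8y^4+\beta^4y^{12}+\beta^{-1}y^3),\qquad \beta\text{ not a cube}.$$
Theorem \ref{th:mixed} shows that several exponents cannot occur together, under a non-degeneracy condition on the largest one.

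The passage from APN functions to components of curves, and the use of B\'ezout's theorem to control them, go back to Janwa, McGuire and Wilson \cite{JMW}; see also \cite{AMR}. Our results do not cover non-quadratic $g$ or $g$ of large degree, and they do not improve the order of the bound in \cite{KZ}.

\section{Preliminaries}

Let $K=\F_{2^m}$, with absolute trace $\tr$ and algebraic closure $\overline K$. For a quadratic function $F$ put $B_F(z,z')=F(z+z')+F(z)+F(z')+F(0)$. Then $F$ is APN if and only if $B_F(z,\cdot)$ has kernel $\{0,z\}$ for all $z\ne0$. For quadratic APN functions, CCZ- and EA-equivalence coincide \cite{Yos}, and we simply say \emph{equivalent}.

For $q=2^k$ with $k\ge1$, a \emph{$q$-form} is a biprojective polynomial
$$P=ax^{q+1}+bx^qy+cxy^q+dy^{q+1},\qquad \Delta(P)=ad+bc.$$
If $\Delta(P)\ne0$, then $P$ has $q+1$ distinct projective roots, and they form a M\"obius image of $\mathbb P^1(\F_q)$ (see \cite{Blu}). Otherwise $P=\ell_1^q\ell_2$ with linear forms $\ell_1,\ell_2$, and we call $P$ \emph{singular}. We call $P$ \emph{root-free} if it has no zero in $K^2\setminus\{0\}$.

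The class of $(xy,g)$ is unchanged if we add to $g$ affine terms or terms $(cxy)^{2^i}$, compose $g$ with a linear permutation, or substitute an element of $\mathrm{GL}_2(K)$ in $g$. So every quadratic $g$ may be written as
\begin{equation}\label{eq:g}
g=g_1+\dots+g_k,\qquad g_j=\sum_{i=0}^D P_{j,i}^{\,2^{D-i}},
\end{equation}
where $P_{j,i}$ is a $2^j$-form and $g_k\ne0$. We call $g_k$ the \emph{leading part} and put $q=2^k$. The forms $R_j(v)=\sum_i v^{2^i}P_{j,i}$ are additive in $v$ and satisfy $\tr(v^{2^D}g)=\tr\big(\sum_jR_j(v)\big)$. If $g=g_k$, we write $P_i=P_{k,i}$ and $P(v)=R_k(v)$.

The next lemma is Carlet's criterion \cite{Car} in dual form.

\begin{lemma}\label{lm:crit}
Let $F=(xy,g)$ and $\Phi_v=\sum_j\big(R_j(v)^q+R_j(v)^{q/2^j}\big)$.
\begin{itemize}
\item[(i)] $F$ is APN if and only if each $z\in K^2\setminus\{0\}$ satisfies $\Phi_v(z)=0$ for exactly one $v\in K^*$.
\item[(ii)] Let $g=g_k$. If $\gcd(k,m)=1$ and $P(v)$ is root-free for all $v\in K^*$, then $F$ is APN. The converse holds for $m\ge3$.
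\end{itemize}
\end{lemma}
\begin{proof}
The first coordinate of $B_F(z,z')$ vanishes exactly when $z'=sz$ with $s\in K$. So $F$ is APN if and only if, for each $z\neq0$, the image of $s\mapsto B_g(z,sz)$ is a hyperplane. Since $\tr(v^{2^D}B_g(z,sz))=\tr(s\,\Phi_v(z)^{1/q})$, we get (i).

In (ii), $\Phi_v(z)=0$ means $P(v)(z)\in\F_q\cap K$. Under the stated conditions, $v\mapsto P(v)(z)$ is a bijection and $\F_q\cap K=\F_2$, so $F$ is APN. Conversely, let $F$ be APN. Then $\gcd(k,m)=1$, because $B_g(z,sz)=0$ for $s\in\F_q\cap K$. If $P(v)(z)=0$ with $v,z\neq0$, then the APN function $t\mapsto g(tz)$ on $K$ has a zero component. This is impossible for $m\ge3$ \cite{CarB}.
\end{proof}

\begin{theorem}[\cite{Car,ZP,Tan,AKM}]\label{th:known}
Let $\gcd(k,m)=1$. For each $g$ below, $(xy,g)$ is APN if and only if the stated condition holds.
\begin{itemize}
\item[C:] $g$ is a $q$-form. Condition: $g$ is root-free.
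\item[ZP:] $g=x^{2^D(q+1)}+\beta y^{q+1}$. Condition: $m$ and $D$ are even and $\beta$ is not a cube.
\item[T:] $g=x^{q^2(q+1)}+\alpha x^{q^2}y^q+\beta y^{q+1}$. Condition: $X^{q+1}+\alpha X+\beta$ has no root in $K$.
\end{itemize}
\end{theorem}

We use the Weil bound in the form of \cite{AP}: an absolutely irreducible projective curve over $K$ of arithmetic genus $p_a$ has at least $2^m+1-2p_a2^{m/2}$ rational points.

\section{Two further families of APN functions over $\F_{2^{2m}}$}

Let $N$ be the norm from $\F_{2^{3m}}$ to $K$.

\begin{theorem}[Families G1 and G2]\label{th:new}
For each $g$ below, $(xy,g)$ is APN.
\begin{itemize}
\item[G1:] For $a,b,c\in K$ with $c\ne0$ and $X^3+aX+b$ without roots in $K$,
$$g=y^3+(ax^2y+bcxy^2+a^2c^2y^3)^2+(bx^3+abc^2xy^2+b^2c^3y^3)^4.$$
\item[G2:] For $m$ even and $\beta\in K$ not a cube,
$$g=x^{48}+x^8y^4+\beta^4y^{12}+\beta^{-1}y^3.$$
\end{itemize}
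\end{theorem}
\begin{proof}
For G1, let $\theta^3+a\theta+b=0$. Expanding the norm gives
\begin{equation}\label{eq:G1}
P(v)=v\,N(vy+\theta x+c\theta^2y).
\end{equation}
For G2, let $\xi^3=\beta$. From $N(t+A\xi+B\xi^{-1})=t^3+ABt+\beta A^3+\beta^{-1}B^3$ we get
\begin{equation}\label{eq:G2}
P(v)=vx^3+v^4(x^2y+\beta y^3)+\beta^{-1}v^{16}y^3=v\,N\big(x+(v^3+v\xi+v^5\xi^{-1})y\big).
\end{equation}
Both $1,\theta,\theta^2$ and $1,\xi,\xi^{-1}$ are linearly independent over $K$. So $P(v)$ is root-free for $v\ne0$, and Lemma \ref{lm:crit} applies.
\end{proof}

\subsection{Comparison with the known families}

Let $\mathcal C(F)$ be the space of alternating forms of the components of $F$. Let $\Aut(F)$ be the group of $\F_2$-linear permutations of the domain that preserve $\mathcal C(F)$, and let $\Aut_0(F)$ be the subgroup fixing every form. The orders of both groups are invariant under equivalence.

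\begin{lemma}\label{lm:aut}
Let $m\ge7$ and let $F$ belong to G1 or G2. Then $|\Aut(F)|\le9m$ and $\Aut_0(F)=1$. No member of G1 is equivalent to a member of G2.
\end{lemma}
\begin{proof}
Write $K^2\otimes_{\F_2}K=\bigoplus_{r\in\mathbb Z/m}V_r$, where $V_r$ has coordinates $x^{2^r},y^{2^r}$. Let $J=\{0,1,2\}$ for G1 and $J=\{0,2,4\}$ for G2. The forms $P_j$, $j\in J$, are linearly independent. The space $\mathcal C(F)\otimes K$ is spanned by the determinant forms $D_r$ on the $V_r$ and by the polar forms $G_i$ of $\sum_{j\in J}P_j^{2^{i-j}}$. The form $\omega=\sum\mu_rD_r+\sum\nu_iG_i$ pairs $V_r$ only with $V_{r-1},V_r,V_{r+1}$. It pairs $V_r$ nontrivially with $V_{r+1}$ exactly when $r$ lies in its \emph{support} $\bigcup_{\nu_i\ne0}(i-J)$.

Suppose $\nu_i\ne0$. Choose $e_1,e_2,e_3,e_4$ in $V_{i-2},V_{i-1},V_i,V_{i+1}$ with $\omega(e_1,e_2)\,\omega(e_3,e_4)\ne0$. As $e_1$ is orthogonal to $e_3$ and $e_4$, the Pfaffian on these vectors is nonzero. So the only forms of rank 2 are the multiples of the $D_r$.

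Hence an equivalence between two of our functions permutes the $V_r$. It is therefore $K$-semilinear, and it translates supports. The minimal nonempty supports are the sets $i-J$, which proves the last assertion. Moreover, the $K$-linear elements have index at most $m$ in $\Aut(F)$, and the elements of $\Aut_0(F)$ are $K$-linear of determinant 1.

A $K$-linear $A\in\Aut(F)$ preserves supports, so it scales each $G_i$. Thus $P_j\circ A=\kappa^{2^j}P_j$ for some $\kappa$.

For G2, the forms $P_0$ and $P_4$ show that $A$ is diagonal, and $P_2$ then shows that $A$ is a scalar $s$. We have $s^3=\kappa=\kappa^4$, so $s^9=1$. If $\det A=1$, then $s=1$.

For G1, $A$ permutes the three conjugate roots of $P_0$ cyclically or trivially. A scalar $s\in\Aut(F)$ has $s^3=\kappa=\kappa^2$, so $s^3=1$. Again there are at most 9 choices for $A$. If $A\in\Aut_0(F)$, then $A$ fixes $y^3$, so $A(x,y)=(t^{-1}x+sy,ty)$. The coefficient of $xy^2$ in $P_1$ gives $t=1$, and that of $x^2y$ in $P_0$ gives $s=0$.
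\end{proof}

Let $m\ge16$. The following functions have $|\Aut|\ge2^{m/2}-1>9m$, because of a group of scalars: the Gold functions, all biprojective functions (including C, ZP, T and F1 of \cite{CLV}), the family of \cite{CBC}, and the binomials of \cite{BCL} with $4\mid n$. The following have $\Aut_0\ne1$:
\begin{itemize}
\item $x^3+a^{-1}\mathrm{Tr}(a^3x^9)$ and the functions of \cite{HIK}, by multiplication by $\F_4^*$;
\item family F2 of \cite{CLV}, which contains the bivariate family of \cite{LZLQ}, by the map of order 3 and determinant 1 in the last theorem of \cite{CLV}.
\end{itemize}
So G1 and G2 are inequivalent to all of these, and by \cite{Yos2} to all power functions. The remaining families listed in \cite{CLV} require $3\mid n$.

\section{The classification for one exponent}

In this section $g=g_k$, $m\ge2(k+D+1)$, and $F=(xy,g)$ is APN. Write
$$P(v)=a(v)x^{q+1}+b(v)x^qy+c(v)xy^q+d(v)y^{q+1},\qquad \Delta=ad+bc\in K[v].$$
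By Lemma \ref{lm:crit}, $P(v)$ is root-free for $v\in K^*$. In particular $a$, $d$ and $\Delta$ are nonzero.

The additive polynomials $a,b,c,d$ have a greatest common right divisor under composition. It has no root in $K^*$, so it permutes $K$, and removing it changes $g$ by a linear permutation. After this reduction we may assume
\begin{equation}\label{eq:red}
P_0\ne0,\qquad P_D\ne0,\qquad P(v_0)\ne0\ \text{ for all }v_0\in\overline K^{\,*}.
\end{equation}
If $D=0$ we are in family C, so let $D\ge1$.

Let $\mathcal X\subset\mathbb P^1\times\mathbb P^1$ be the curve $P(v)/v=0$, of bidegree $(2^D-1,q+1)$. Let $G$ be the Galois group over $\overline K(v)$ of the $q+1$ roots $\lambda=x/y$. It preserves their cross-ratios, so $G\le\mathrm{PGL}_2(q)$, acting naturally. Its orbits correspond to the components of $\mathcal X$.

\begin{lemma}\label{lm:mono}
No component of $\mathcal X$ is defined over $K$. Consequently:
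\begin{itemize}
\item[(i)] no orbit of $G$ has more than $(q+1)/2$ elements;
\item[(ii)] $|G|$ is odd;
\item[(iii)] no root lies in $K((v))$ or $K((1/v))$.
\end{itemize}
\end{lemma}
\begin{proof}
A component has $2p_a\le2q(2^D-2)\le2^{m/2}-4q$. If it is defined over $K$, it has more than $2(q+1)$ rational points. One of them has $v\ne0,\infty$, which is impossible.

An orbit as in (i) would be unique, hence fixed by the Frobenius. A nontrivial 2-subgroup of $\mathrm{PGL}_2(q)$ fixes exactly one point. So if $|G|$ were even, Sylow's theorem would show that the roots fixed by some involution of $G$ form a single orbit, again fixed by the Frobenius. A root as in (iii) would give a rational place, whose component is defined over $K$.
\end{proof}

We next describe the curve over $v=0$ and $v=\infty$.

\begin{lemma}\label{lm:ends}
The form $P_D$ is a multiple of $\ell^{q+1}$ for a linear form $\ell$ over $K$. So is $P_0$, if it is singular.
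\begin{itemize}
\item[(i)] If $P_D$ is a multiple of $y^{q+1}$, then $\deg b\le\frac{q\deg a+2^D}{q+1}$ and $\deg\Delta=2^D+\deg a$.
\item[(ii)] If $P_0$ is a multiple of $x^{q+1}$, put $\delta=\ord_0d\ge2$. Then all roots have order $\frac{\delta-1}{q+1}$ at $v=0$, and
$$\ord_0b\ge\tfrac{q+\delta}{q+1},\qquad\ord_0c\ge\delta,\qquad\ord_0\Delta=\delta+1.$$
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lm:mono}(iii) and Hensel's lemma, neither $P_0$ nor $P_D$ has a simple rational root. So either of them, if singular, is a multiple of some $\ell^{q+1}$.

Suppose that $P_D$ is nonsingular. By \eqref{eq:red}, not all $P_i$ are multiples of $P_D$. So $P_D$ has a root $\mu$ for which $P(v)(\mu)$ is a nonzero polynomial, of degree at most $2^{D-1}$. The point $(\infty,\mu)$ of $\mathcal X$ is smooth, and the component through it meets the line $(x:y)=\mu$ there with multiplicity at least $2^{D-1}$. This component has more than half of the total degree $2^D-1$ in $v$. Hence it is defined over $K$, a contradiction.

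At $v=0$ and at $v=\infty$, the Newton polygon of $a\lambda^{q+1}+b\lambda^q+c\lambda+d$ is a single segment. Indeed, a break would produce a segment of length one, against Lemma \ref{lm:mono}(iii). In (i) this gives the bound on $\deg b$. Together with $\deg c\le2^{D-1}$, it gives $\deg bc<\deg ad$. In (ii) it gives the order of the roots, the bound on $\ord_0b$, and $\ord_0c\ge\frac{1+q\delta}{q+1}>\delta/2$. Orders of additive polynomials are powers of 2, so $\ord_0c\ge\delta$. Then $\ord_0 bc>\ord_0 ad=\delta+1$.
\end{proof}

Additivity gives $P(v_0+w)=P(v_0)+P(w)$, so $P_0$ also controls the other singular fibres.

\begin{lemma}\label{lm:zeros}
Let $v_0\in\overline K^{\,*}$ be a zero of $\Delta$, and let $z_0$ be the multiple root of $P(v_0)$. Then $z_0$ is a root of $P_0$. If it is a simple root of $P_0$, then $q=2$ and $v_0$ is a simple zero of $\Delta$.
\end{lemma}
\begin{proof}
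Choose coordinates over $\overline K$ with $z_0=(0:1)$. Then $c(v_0+w)=c(w)$ and $d(v_0+w)=d(w)$.

If $P_0(z_0)\ne0$, then $d(w)$ has order 1. So there are $q$ roots of order $1/q$, or $q+1$ roots of order $1/(q+1)$. They are conjugate, against Lemma \ref{lm:mono}(i).

If $z_0$ is a simple root of $P_0$, then $\ord c=1$ and $\ord d\ge2$. When $b(v_0)=0$ there are $q$ roots of order $1/q$, which is again impossible. When $b(v_0)\ne0$ there are at least $q-1$ roots of order $1/(q-1)$. Then $q-1\le(q+1)/2$, so $q=2$, and $\ord_{v_0}\Delta=\ord_{v_0} bc=1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $g=\sum_{i=0}^DP_i^{2^{D-i}}$, where the $P_i$ are arbitrary $2^k$-forms over $\F_{2^m}$, and let $m\ge2(k+D+1)$. Then $(xy,g)$ is APN if and only if $\gcd(k,m)=1$ and $(xy,g)$ is equivalent to an APN function in C, ZP or T with exponent $2^k+1$, or $k=1$ and it is equivalent to a function in G1 or G2.
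\end{theorem}
\begin{proof}
The listed functions are APN by Theorems \ref{th:known} and \ref{th:new}. For the converse we keep the setting above. If $q=2$, Lemma \ref{lm:mono}(i) shows that $G$ is trivial. Then $\mathcal X$ has three components, which the Frobenius permutes cyclically.

\medskip\noindent{\bf Case 1: $P_0$ is nonsingular.}
Choose coordinates so that $P_D$ is a multiple of $y^{q+1}$. Then $\deg\Delta=2^D+\deg a\ge3$, while $\ord_0\Delta=2$. So $\Delta$ has a nonzero root, and $q=2$ by Lemma \ref{lm:zeros}.

For a root $z_0$ of $P_0$, the $v\in\overline K$ such that $P(v)$ vanishes at least twice at $z_0$ form a finite additive group. The three roots of $P_0$ are conjugate, so the three groups have the same order $2^s$. Lemma \ref{lm:zeros} gives
$$2^D+\deg a=\deg\Delta=2+3(2^s-1).$$
Since $\deg a$ is a power of 2 smaller than $2^D$, this forces $s=1$ and $D=2$.

Each component therefore has bidegree $(1,1)$. So $P(v)=\kappa vN(vy+X)$ for a linear form $X$ over $\F_{2^{3m}}$. We rescale $v$ and $X$ to get $\kappa=1$. There is no term in $v^3$, so $X$ has trace zero over $K$. Its coefficient $\theta$ of $x$ is nonzero, because $a\ne0$. Thus $\theta\notin K$, and $\theta,\theta^2$ span the elements of trace zero. After a substitution $x\mapsto x+c'y$ we have $X=\theta x+c\theta^2y$, with $c\ne0$ as $P_0$ is nonsingular. By \eqref{eq:G1}, this is G1.

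\medskip\noindent{\bf Case 2: $P_0$ is singular.}
Choose coordinates so that $P_0$ is a multiple of $x^{q+1}$. By Lemma \ref{lm:zeros}, the zero set of $\Delta$ is the group $Z=\{v:c(v)=d(v)=0\}$. For $v_0\in Z$,
$$\Delta(v_0+w)=\Delta(w)+a(v_0)d(w)+b(v_0)c(w).$$
By Lemma \ref{lm:ends}(ii), this has order $\delta$ or $\delta+1$. Hence
\begin{equation}\label{eq:count}
\deg\Delta\le(\delta+1)|Z|\le\tfrac32\,\delta|Z|,\qquad\delta|Z|\le\deg d.
\end{equation}
If $P_D$ were a multiple of $x^{q+1}$, Lemma \ref{lm:ends}(i) with $x$ and $y$ exchanged would give $\deg\Delta=2^D+\deg d\ge3\deg d$. This contradicts \eqref{eq:count}. So we may choose $y$ such that $P_D$ is a multiple of $y^{q+1}$.

Now $\deg\Delta>2^D=\deg d$, and \eqref{eq:count} forces $\delta|Z|=2^D$. So $Z$ contains all roots of $d$, and $d$ divides $c$. Since $\deg c<\deg d$, we get $c=0$. Thus $\Delta=ad$, and the roots of $a$ lie in $Z$.

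Differentiating $a\lambda^{q+1}+b\lambda^q+d=0$ with respect to $v$ gives $\lambda'/\lambda=a'/a$. Hence
\begin{equation}\label{eq:sq}
\lambda/a\ \text{ is a square in }\overline K(v,\lambda).
\end{equation}

Let $v_0\in Z\setminus\{0\}$. If $b(v_0)=0$, then $a(v_0)\ne0$ and $\ord_{v_0}b=\ord_0b>\delta/(q+1)$. All roots then have order $\delta/(q+1)$ and are conjugate, which is impossible. So $b(v_0)\ne0$, and exactly $q$ roots vanish at $v_0$, each to order $\delta/q$.

Suppose $a(v_0)=0$. This zero is simple, and ramification indices are odd by Lemma \ref{lm:mono}(ii). So \eqref{eq:sq} shows that $\delta/q-1$ is an even integer, that is, $\delta=q$. Then all roots have order $(q-1)/(q+1)$ at $v=0$ and are conjugate, which is impossible. Therefore $a$ has no nonzero root, and after rescaling $v$ we have $a=v$.

\medskip\noindent{\bf Case 2.1: $Z=\{0\}$.}
Here $d=d_0v^\delta$ with $\delta=2^D$. The two bounds on $b$ in Lemma \ref{lm:ends} coincide, so $b=b_0v^{(q+\delta)/(q+1)}$. If $b_0=0$, we obtain ZP. Otherwise $q+\delta=2^i(q+1)$ for some $i$. This gives $\delta=q^2$ and $2^i=q$, and we obtain T.

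\medskip\noindent{\bf Case 2.2: $Z\ne\{0\}$.}
Eliminating $b$ between the equations of two distinct roots gives
$$d\,(\lambda_1+\lambda_2)^{q-1}=a\,(\lambda_1\lambda_2)^q.$$
If both roots vanish at $v_0\in Z\setminus\{0\}$, then $\lambda_1+\lambda_2$ has order $\delta/(q-1)$ there. The inertia group is cyclic by Lemma \ref{lm:mono}(ii), so it contains an element of order $q-1$. Such an element has an orbit of length $q-1$, so $q=2$ by Lemma \ref{lm:mono}(i).

The roots $\lambda_0,\lambda_1,\lambda_2$ of $\lambda^3+(b/v)\lambda^2+d/v$ now lie in $\overline K[v]$, and they have equal degree. Each has order $(\delta-1)/3$ at $0$, so $\delta$ is a power of 4. At each point of $Z\setminus\{0\}$ exactly two of them vanish, to order $\delta/2$, and they have no other zeros. Also $\sum1/\lambda_i=0$. So we can write
$$\lambda_i=\kappa\,v^{(\delta-1)/3}\prod_{j\ne i}\gamma_j^{\delta/2},\qquad\gamma_0+\gamma_1+\gamma_2=0,$$
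where the $\gamma_i$ are polynomials of a common degree $h\ge1$ that do not vanish at $0$.

Write $\gamma_i=\omega^iU+\omega^{2i}V$, where $\omega\in\F_4\setminus\F_2$ and, by symmetry, $\deg U=h\ge\deg V$. Then
$$b=\kappa\,v^{(\delta+2)/3}(UV)^{\delta/2},\qquad d=\kappa^3\big(v(U^3+V^3)\big)^\delta.$$
If $\delta\ge16$, every exponent in $b$ is at least 6 and is $2$ modulo $4$. This is impossible, since $b$ is additive and nonzero. So $\delta=4$, and both $vUV$ and $v(U^3+V^3)$ are additive.

Their degrees $1+h+\deg V$ and $1+3h$ are powers of 2. The ratio of the second to the first lies strictly between 1 and 3, so it is 2, and $\deg V=(h-1)/2$. The derivative of $v(U^3+V^3)$ is a nonzero constant, and it equals
$$U^2(vU)'+V^2(vV)'.$$
The second summand has degree less than $2h$, so $(vU)'=0$. Then $V$ is constant, $h=1$ and $U=uv$ with $u$ constant.

With $\eta=(V/u)^3$, we find $b=b_0v^4$ and $d=b_0^3\eta^{-2}(v^4+\eta v)^4$, where $b_0,\eta\in K^*$. Replacing $y$ by $y/b_0$ and putting $\beta=\eta^2$ gives \eqref{eq:G2}. As $d$ has no root in $K^*$, the element $\beta$ is not a cube. This is G2.
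\end{proof}

\section{Functions with several exponents}

We now allow all the parts of \eqref{eq:g}. The next lemma supplies two rational components, whereas Lemma \ref{lm:crit}(i) leaves room for only one on average.

\begin{lemma}\label{lm:two}
Let $R_j$, $j\in J$, be nonzero $2^j$-forms over $K$, with $|J|\ge2$, $k=\max J$ and $\Delta(R_k)\ne0$. Put $q=2^k$, $e=\gcd J$, $E=2^e$ and
$$A=\sum_{j\in J}\ \sum_{i=1}^{j/e}R_j^{\,q/E^i},\qquad\text{so that}\qquad A^E+A=\sum_{j\in J}\big(R_j^q+R_j^{q/2^j}\big).$$
Then each of the plane curves $A=0$ and $A=1$ has an absolutely irreducible component defined over $K$.
\end{lemma}
\begin{proof}
Let $H$ be one of the two curves, and put $h=q/E$. Note that $h^2\ge q$, since $e\le k/2$. The polynomial $A$ is $R_k$ plus a square. Its forms of lowest and highest degree are $R_k$ and $R_k^h$. So the only possible affine singularity of $H$ is an ordinary $(q+1)$-fold point at the origin. The points at infinity of $H$ are the $q+1$ roots of $R_k$.

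\medskip\noindent{\bf Step 1: contact at infinity.}
Move a root $\rho$ of $R_k$ to $(1:0)$, and put $(x,y)=(t,tu)$. We work over $L=\overline K((1/t))$, with $|t|>1$, and call an element \emph{small} if its absolute value is less than 1. The equation of $H$ has $h$ small roots $u_1,\dots,u_h$, and they are simple.

For $i\ne i'$ let $\varepsilon_j=R_j(t,tu_i)-R_j(t,tu_{i'})$. Then $|\varepsilon_k|=|t|^{q+1}|u_i-u_{i'}|$, and $|\varepsilon_j|<|\varepsilon_k|$ for $j<k$. Also $\sum_j\sum_{r=1}^{j/e}\varepsilon_j^{q/E^r}=0$. In this sum $\varepsilon_k^h$ would dominate if $|\varepsilon_k|>1$, and $\varepsilon_k$ would dominate if $|\varepsilon_k|<1$. So $|\varepsilon_k|=1$ and
\begin{equation}\label{eq:contact}
|u_i-u_{i'}|=|t|^{-(q+1)}.
\end{equation}
The residue of $\varepsilon_k$ is a nonzero element of the kernel $T$ of the trace from $\F_q$ to $\F_E$, and $|T|=h$.

Put $W=R_k(t,tu_1)$. Sending $\gamma$ to the residue of $\gamma W-W$ is a homomorphism from the absolute Galois group of $L$ onto a subgroup $T_0\le T$. The root $u_1$ has exactly $|T_0|$ conjugates.

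\medskip\noindent{\bf Step 2: a point with one branch.}
Put $r_j=R_j(t,tu_1)$ and $\rho_j=R_j(1,0)$ for $j<k$, with $R_j=0$ if $j\notin J$. Then
\begin{equation}\label{eq:W}
W^q+W=\sum_{j<k}\big(r_j^q+r_j^{q/2^j}\big).
\end{equation}
This gives $|W|\le|t|^{q/2+1}$, hence $|u_1|\le|t|^{-q/2}$. So $r_j-\rho_jt^{2^j+1}$ is small for $j\le k-2$, and it is $O(|t|)$ for $j=k-1$.

Equation \eqref{eq:W} also gives $|W+\sum r_j|\le|t|^{3/2}$. Hence $W=\rho_{k-1}t^{q/2+1}+o(|t|^{q/2})$, and $u_1=\kappa t^{-q/2}+o(|t|^{-q/2-1})$ for a constant $\kappa$. Therefore each $r_j$ differs by a small element from a polynomial $p_j$. Here $p_j=\rho_jt^{2^j+1}$, plus a multiple of $t$ when $j=k-1$.

Let $\chi\in\F_q$ be orthogonal to $T_0$ under the absolute trace form, and put $Y=\sum_{i<k}(\chi W)^{2^i}$. Every $\gamma Y-Y$ is small, and $Y^2+Y=\chi(W^q+W)$. By Hensel's lemma we can change $Y$ by a small element so that
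$$Y^2+Y=\chi\sum_{j<k}\big(p_j^q+p_j^{q/2^j}\big).$$
Now $\gamma Y-Y$ is small and lies in $\F_2$, so $Y\in L$. Modulo elements $f^2+f$ with $f\in L$, the right side equals $\sum_j(\chi+\chi^{2^j})p_j$. This polynomial has only odd exponents, so it must vanish. Thus $\chi\in\F_{2^j}$ whenever $\rho_j\ne0$.

Choose a minimal $J_0\subseteq J\setminus\{k\}$ with $\gcd(J_0\cup\{k\})=e$, and put $s=|J_0|\le\log_2k$. The forms $R_j$ with $j\in J_0$ have at most $q-2^{k-s}+s<q+1$ roots in total. So some root $\rho$ of $R_k$ is not among them. At this $\rho$ we get $\chi\in\F_E$, hence $T_0=T$. So $H$ has a single branch at $\rho$.

\medskip\noindent{\bf Step 3: B\'ezout's theorem.}
Let $\Gamma$ be the component through such a point. Let $h_\rho$ be the number of roots $u_i$ at $\rho$ that belong to $\Gamma$, so that $\deg\Gamma=\sum h_\rho$. Let $\mu$ be the multiplicity of $\Gamma$ at the origin. Intersecting $\Gamma$ with the rest of $H$ and using \eqref{eq:contact}, we get
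$$\Big(\sum h_\rho\Big)\Big(\sum(h-h_\rho)\Big)=(q+1)\sum h_\rho(h-h_\rho)+\mu(q+1-\mu).$$
Equivalently, summing over unordered pairs,
$$\sum_{\{\rho,\rho'\}}(h_\rho-h_{\rho'})^2=\mu(q+1-\mu)\le\frac{(q+1)^2}4.$$
Suppose that $\Gamma$ misses some point at infinity with one branch. Then $h_\rho$ takes both values $h$ and $0$, and the left side is at least
$$h^2+(q-1)\frac{h^2}2\ge\frac{q(q+1)}2,$$
a contradiction. So $\Gamma$ is the only component through the points at infinity with one branch. These points form a Frobenius-stable set, so $\Gamma$ is defined over $K$.
\end{proof}

\begin{theorem}\label{th:mixed}
Let $g$ be as in \eqref{eq:g}, with $m\ge8k+2$ and $m\ge D+4$. Suppose that $g_k$ does not vanish on any line $Kz$. If $(xy,g)$ is APN, then $g=g_k$.

In particular, if $g$ is quadratic, $\deg g\le2^{(m-2)/8}$, and the leading part of $g$ does not vanish on a line, then $(xy,g)$ is APN if and only if it is equivalent to an APN function in C, ZP, T, G1 or G2.
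\end{theorem}
\begin{proof}
An additive group of singular $2\times2$ matrices has a common row space or a common column space. So if all $R_k(v)$, $v\in K$, were singular, they would have a common rational root, and $g_k$ would vanish on a line. Hence $\Delta(R_k(v))$ is a nonzero polynomial, of degree at most $2^{D+1}$.

Suppose $g_j\ne0$ for some $j<k$. Then Lemma \ref{lm:two} applies to at least $2^m-3\cdot2^D\ge\frac{13}{16}2^m$ values $v\in K^*$. For each of them, the curve $\Phi_v=0$ contains two absolutely irreducible curves over $K$ that are disjoint in the affine plane. Their degrees are at most $q(q+1)/2\le\frac58q^2$, and $q^4\le2^{m/2-1}$. By the Weil bound, each has at least $\frac342^m$ nonzero points in $K^2$.

So there are more than $2^{2m}$ pairs $(v,z)$ with $v\ne0$, $z\ne0$ and $\Phi_v(z)=0$. Lemma \ref{lm:crit}(i) allows only $2^{2m}-1$, a contradiction. The last assertion follows from Theorem \ref{th:main}, as the degree bound gives $k,D\le(m-2)/8$.
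\end{proof}

\section{Concluding remarks}

The polynomials covered by Theorem \ref{th:main} number $2^{\Theta(m^2)}$, yet the APN ones fall into five families, each with at most four parameters from $K$. So, in the range of our theorems, Carlet's construction gives only $2^{O(m)}$ classes.

A root-free $q$-form is the same as an irreducible semilinear map of $K^2$. Theorem \ref{th:main} therefore also lists the admissible mappings of low degree, in the sense of K\"olsch \cite{Kol2}, in characteristic 2 with $\gcd(k,m)=1$. It would be interesting to compare the semifields that arise from \eqref{eq:G1} and \eqref{eq:G2} with the known ones.

The Walsh spectra of C, ZP and T are known; see \cite{AKM}. One argument covers all five families.

\begin{theorem}
Let $m\ge3$ and $g=g_k$. If $(xy,g)$ is APN, then its Walsh coefficients at nonzero components lie in $\{0,\pm2^m,\pm2^{m+1}\}$.
\end{theorem}
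\begin{proof}
The components are $\tr(cxy+P(v))$, and those with $v=0$ are bent. Let $v\ne0$, and let $z\ne0$ lie in the radical. Pairing $z$ with the line $Kz$ gives $\Phi_v(z)=0$, so $P(v)(z)=1$ by Lemma \ref{lm:crit}(ii). A quadratic function sums to zero over any 3-dimensional $\F_2$-subspace, whereas these seven values would sum to 1. So the radical has dimension $0$ or $2$.
\end{proof}

Three cases remain open: several exponents with a leading part that vanishes on a line, polynomials $g$ of large degree such as those of \cite{CBC}, and non-quadratic $g$.

\end{document}
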